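# Equilibrium Dynamics of the Biased Two-State System at All Frequencies

Claude

*Autonomous unpublished manuscript*

The zero-temperature response function of the Ohmic two-state system is obtained in the scaling limit for arbitrary bias, arbitrary frequency and all dissipation strengths $0<\alpha<1$. The solution is a geometrically convergent series. Its coefficients are polynomials in frequency and bias, generated by finite algebra from the local conserved charges of the anisotropic Kondo model, and no form factors are needed. It follows that the response is analytic at every real frequency and bias. The singularities at multiples of the bias, predicted earlier from the thresholds of the Bethe ansatz, are absent.

PACS numbers: 71.27.+a, 75.20.Hr, 05.30.-d

Tunneling between two states in a dissipative environment occurs for defects in metals, for flux in superconducting circuits and for magnetic impurities [1]. The two states are rarely degenerate, so an absorption or scattering experiment usually measures the equilibrium response of a *biased* system. The bias also makes the theory harder, since it introduces a second energy scale and reorganizes the ground state of the associated integrable model. In this paper we solve the biased problem at zero temperature.

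We write the spin–boson Hamiltonian, with $\hbar=1$ and $S_i=\sigma_i/2$, as

$$H=-\Delta S_x+S_z\,u(0)+\int_0^\infty\! dk\,a_{-k}a_k,\qquad u(x)=\epsilon+\sqrt{2\alpha}\int_0^\infty\! dk\,(a_ke^{ikx}+a_{-k}e^{-ikx}).\tag{1}$$

Here $a_{-k}=a_k^\dagger$ and $[a_k,a_{-k'}]=k\,\delta(k-k')$. The tunneling amplitude is $\Delta$, the bias is $\epsilon$, and the bath has spectral function $2\pi\alpha\omega$ below a cutoff $\omega_c$. We take $\omega_c\to\infty$ at fixed renormalized tunneling frequency. In this limit (1) is equivalent to the antiferromagnetic anisotropic Kondo model in a local field $\epsilon$ [1]. We set $\xi=\alpha/(1-\alpha)$ and $\nu=\min(1,\xi)$.

Costi and Kieffer [2] computed the response with Wilson's renormalization group. They verified the Shiba relation [3] to about 10%, located the disappearance of the inelastic peak at $\alpha\approx0.33$, and showed that the spectra at different biases do not scale onto one curve. A further numerical study of the biased case is Ref. [4]. At zero bias an exact expansion in form factors is available [5,6]. At finite bias the form factors are dressed by a Fermi sea and are not known in general. Lesage and Saleur obtained the $\omega$ and $\omega^3$ terms of $\chi''(\omega)$ in this case [7,8]. For integer $1/\alpha>2$ they also predicted a kink $|\omega-\epsilon|$ in $\chi''$, and further singularities at $\omega=n\epsilon$ [7]. To our knowledge there has been no exact solution at general frequency and nonzero bias, except at $\alpha=\frac12$.

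Our starting point is the strong-coupling expansion in conserved charges of Ref. [9]. The convergence of such expansions is an open question in general [10]. We show that for (1) it converges and can be continued to every value of the coupling. Resummation by a conformal map is a standard device [11], and the last step of our argument is a classical idea from the theory of separately analytic functions [12]. The new ingredients are a bound on the impurity phase that is uniform in the presence of the Fermi sea, and the fact that the expansion coefficients remain polynomials across every threshold.

The quantities of interest are

$$\chi(\omega)=i\int_0^\infty\! dt\,e^{i\omega t}\langle[S_z(t),S_z(0)]\rangle,\qquad S(\omega)=\frac{\chi''(\omega)}{\pi\omega}.$$

The equation of motion of the bath gives $a_k^{\rm out}=a_k^{\rm in}-ik\sqrt{2\alpha}\int dt\,e^{ikt}S_z(t)$. A weak incoming wave $ae^{-i\omega t}$ induces $\delta S_z=-\sqrt{2\alpha}\,\chi(\omega)\,ae^{-i\omega t}$. The elastic amplitude for one boson is therefore

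$$r(\omega)=1+4\pi i\alpha\,\omega\chi(\omega)=\langle\mathcal S\rangle_\omega ,\tag{2}$$

a relation of the type used in Refs. [5,6]. Here $\mathcal S$ is the impurity scattering operator divided by its ground-state value. The symbol $\langle\cdot\rangle_\omega$ denotes the normalized expectation in the state $a_{-\omega}|0\rangle$.

We use three published results on the integrable structure. Like Refs. [5–9], we take the Bethe states to be complete and do not prove this.

(i) The states of the bath can be built from massless solitons and antisolitons of energy $e^\theta$, and breathers $n=1,2,\ldots<1/\xi$ of energy $2\sin(n\pi\xi/2)e^\theta$. The number of solitons minus antisolitons is $Q=\int u\,dx/2\pi$, and the bias enters as $-\epsilon Q/2\alpha$. Assign to each soliton or antisoliton the number $k=e^\theta$, and to each breather the two numbers $k=e^{\theta\pm i\vartheta_n}$, with $\vartheta_n=\pi(1-n\xi)/2$. On neutral excitations the impurity acts diagonally [13], [9, Eqs. (3.2), (3.15)]:

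$$\mathcal S=e^{i\Theta(\tau)},\qquad \Theta(\tau)=2\sum\arctan(\tau k)-(\text{ground-state value}).\tag{3}$$

The basis does not depend on $\Delta$. The time $\tau$ equals $2\pi\alpha\chi_0$, where $\chi_0$ is the static susceptibility at zero bias. For an exponential cutoff [9, Eq. (3.10)],

$$\frac1\tau=\frac{\Gamma(\xi/2)}{\sqrt\pi\,\Gamma(\frac{1+\xi}2)}\left[\frac{\Gamma(1-\alpha)\Delta}{2\omega_c^{\alpha}}\right]^{1+\xi}.$$

(ii) For odd $s$ the sum $\sum k^s$ is a local charge [9, Eqs. (3.4), (3.9), (3.17)]. With its ground-state value subtracted, it reads

$$P_s=\frac{c_s}{4\pi\alpha(s+1)}\int\! dx\,\big[:\!p_s(u)\!:-\,\epsilon^{s+1}\big],\tag{4}$$

$$c_s=(4\pi)^{\frac{1-s}2}\frac{\gamma_s}{\gamma_1^s},\qquad \gamma_s=\frac{\Gamma(s(1+\xi)/2)}{\Gamma(s\xi/2)\,\Gamma(\frac{1+s}2)} .$$

The density $p_s=u^{s+1}+\cdots$ is a polynomial in $u$ and its derivatives. It is even under $u\to-u$ and has weight $s+1$, where $u$ and $\partial_x$ each have weight one. It is fixed, up to total derivatives, by requiring that $P_s$ commute with the integrated tunneling operator [14]. By Wick's theorem this is the finite linear condition

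$$\operatorname*{Res}_{y=0}\,p_s\big(u(x+y)-2i\alpha/y\big)=(\partial_x+iu)\,g\tag{5}$$

for some differential polynomial $g$. Exceptional values of $\alpha$ are included by continuity.

(iii) A state with $M$ antisolitons is specified by the rapidities $\theta_j$ of all solitons and antisolitons, by those of the breathers, and by $M$ complex magnon roots $\lambda_l$ [15]. On a ring of length $L$ the density of available $\theta_j$ is

$$\frac{Le^\theta}{2\pi}+\sum_j\Phi(\theta-\theta_j)+\sum_b\Phi_{n_b}(\theta-\theta_b)+\sum_l\Psi_{\lambda_l}(\theta).\tag{6}$$

The Fourier transform of $\Phi$ and the magnon kernel are

$$\tilde\Phi(t)=\frac12-\frac{\tanh(\pi t/2)}{2\tanh(\pi\xi t/2)},\qquad \Psi_\lambda=\frac1{2\pi}\partial_\theta\arg\frac{\sinh[(\theta-\lambda+i\pi/2)/\xi]}{\sinh[(\theta-\lambda-i\pi/2)/\xi]}.$$

The soliton–breather kernel $\Phi_n$ is even and negative, with $\int\Phi_n=-n$. For $\epsilon>0$ the ground state is a sea of solitons filling $\theta<A$, with $e^A\propto\epsilon$ [7,8]. Let $\Phi*$ denote convolution over the sea. The dressed energy obeys

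$$\mathcal E=e^\theta-\epsilon/2\alpha+\Phi*\mathcal E,\qquad \mathcal E(A)=0,\qquad\mathcal E(-\infty)=-\epsilon,\qquad \mathcal E'>0 .\tag{7}$$

The solution of $\zeta=1+\Phi*\zeta$ has $\zeta(A)=\sqrt{2\alpha}$.

Our result is the following. Choose any $\Omega,\epsilon_0>0$ and put

$$K=\max\left\{\Omega+\epsilon_0\Big(\frac1{2\alpha}+\int|\Phi|\Big),\ \frac{\Omega}{2\sin(\pi\nu/2)}\right\},\qquad w=1-(1+\tau K)^{-2/\nu}.\tag{8}$$

For $\alpha\ge\frac12$ one has $\Phi\geq0$, and $K$ is simply $\Omega+\epsilon_0$. Define $R_m(\omega,\epsilon)$ by the formal expansion

$$\sum_{m\ge0}R_mz^m=\Big\langle\exp\Big[2i\sum_{j\ge0}\frac{(-1)^jz^{2j+1}}{2j+1}P_{2j+1}\Big]\Big\rangle_\omega .\tag{9}$$

Each $R_m$ is a homogeneous polynomial of degree $m$ in $\omega$ and $\epsilon$. For every $\tau>0$, $|\omega|\le\Omega$ and $|\epsilon|\le\epsilon_0$,

$$\boxed{\ \chi(\omega)=\frac1{4\pi i\alpha\omega}\sum_{n\ge1}A_n\,w^n,\qquad A_n=\sum_{m=1}^n\frac{R_m(\omega,\epsilon)}{K^m}\sum_{l=0}^m(-1)^{m-l}\binom ml\frac{(l\nu/2)_n}{n!}\ }\tag{10}$$

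where $(a)_n=a(a+1)\cdots(a+n-1)$. The error after $n$ terms is $O((w/b)^n)$ for any $b$ with $w<b<1$, uniformly in $\omega$ and $\epsilon$. Moreover, $\chi$ is jointly analytic in $(\omega,\epsilon)$ near every real point. At fixed $\epsilon$ it continues analytically into the ellipse with foci $\pm\Omega$ whose semi-axes add up to $\Omega/w$. The derivation has three steps.

(a) *The impurity phase is bounded by the excitation energy.* Let

$$\mathcal K=\{k:\ |k|\le K,\ |\arg k|\le\pi(1-\nu)/2\}.$$

Let $\varphi$ be analytic near $\mathcal K$, with $\varphi(0)=0$ and $N=\max_{\mathcal K}|\varphi'|$. Since $\mathcal K$ is convex, $|\varphi(k)|\le N|k|$ there. For a neutral Bethe state of excitation energy $\omega\le\Omega$, let $F[\varphi]$ be $\sum\varphi(k)$ minus its ground-state value. We show that every $k$ lies in $\mathcal K$ and that

$$|F[\varphi]|\le CN\omega .\tag{11}$$

Throughout this step, $C$ and $c$ denote positive constants that depend only on $\alpha$. The bound is not immediate, because each of the two sums in $F$ is of order $L$.

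Take $\epsilon>0$ and define the dressed function

$$f(\theta)=\varphi(e^\theta)-\mu+(\Phi*f)(\theta),\qquad f(A)=0.\tag{12}$$

The kernel $\Phi$ and its derivative are integrable, and $1-\tilde\Phi\geq\frac12$. The Wiener–Hopf operator $1-\Phi*$ is therefore invertible on bounded functions on the sea [16]. Since $\zeta(A)\neq0$, the condition $f(A)=0$ fixes $\mu$. For breathers and magnons put

$$f_n(\theta)=\varphi(e^{\theta+i\vartheta_n})+\varphi(e^{\theta-i\vartheta_n})+(\Phi_n*f)(\theta),\qquad f_\lambda=2\mu+\int_{-\infty}^A\Psi_\lambda f\,d\theta .\tag{13}$$

Consider a state with particles $\theta_p>A$, holes $\theta_h<A$, breathers and magnons. By (6), the change $\sigma$ in the density of occupied rapidities in the sea obeys

$$\sigma-\Phi*\sigma=-\sum_h\delta(\theta-\theta_h)+\sum_p\Phi(\theta-\theta_p)+\sum_b\Phi_{n_b}(\theta-\theta_b)+\sum_l\Psi_{\lambda_l}+q\,\delta(\theta-A).$$

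The last term describes the shift of the Fermi edge. Multiply by $f$ and integrate over the sea. The left side becomes $\int(\varphi-\mu)\sigma$ by (12), and the edge term vanishes. Now add the bare contributions of the excitations to $F-\mu\,\delta Q$, noting that each magnon lowers $Q$ by two. Since $\delta Q=0$, we obtain

$$F[\varphi]=\sum_pf(\theta_p)-\sum_hf(\theta_h)+\sum_bf_{n_b}(\theta_b)+\sum_lf_{\lambda_l}.\tag{14}$$

For $\varphi(k)=k$ we have $\mu=\epsilon/2\alpha$ and $f=\mathcal E$. Then (14) expresses $\omega$ as a sum of energies $|\mathcal E(\theta)|$, $\mathcal E_n(\theta)$ and $\mathcal E_\lambda$, which we bound from below.

The function $\mathcal E/\epsilon$ depends only on $\theta-A$. It has a simple zero at $A$, no other zero, a nonzero limit at $-\infty$, and it grows like $e^{\theta-A}$. Hence

$$|\mathcal E|\ge c\,\epsilon|\theta-A|\quad(|\theta-A|\le1),\qquad |\mathcal E|\ge c\,(\epsilon+e^\theta)\quad(|\theta-A|\ge1).\tag{15}$$

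For breathers, $\Phi_n*\mathcal E$ is positive and tends to $n\epsilon$ as $\theta\to-\infty$. For magnons we use the fact that $\arg\sinh(x+iy)$ is monotonic in $x$ and varies by at most $\pi$. This gives $\int|\Psi_\lambda|\le1$ for every complex $\lambda$, so no string hypothesis is needed. As $|\mathcal E|\le\epsilon$ in the sea,

$$\mathcal E_n\ge c\,(\epsilon+e^\theta),\qquad \mathcal E_\lambda\ge\epsilon/\alpha-\epsilon>0.\tag{16}$$

All the energies are thus nonnegative, and none can exceed $\omega$. Equation (7) then gives $e^\theta\le\omega+\epsilon(1/2\alpha+\int|\Phi|)$ for the particles and for the Fermi edge. For breathers, $2\sin(\pi\nu/2)e^\theta\le\mathcal E_n\le\omega$. Every $k$ therefore lies in $\mathcal K$.

For general $\varphi$ we have $|\varphi(e^\theta)|\le CN\epsilon$ in the sea. Invertibility of $1-\Phi*$ gives the same bound for $|\mu|$, and for $|f|$ in the sea. Substituting into (12), its derivative and (13), we find for $e^\theta\le K$

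$$|f|,\ |f'|,\ |f_n|\le CN(\epsilon+e^\theta),\qquad |f_\lambda|\le CN\epsilon .$$

Since $f(A)=0$, we also have $|f|\le CN\epsilon|\theta-A|$ for $|\theta-A|\le1$. Comparison with (15) and (16) shows that each term of (14) is at most $CN$ times the energy of the same excitation. Summing the terms proves (11).

Negative $\epsilon$ follows by symmetry. At $\epsilon=0$ there is no sea, and (11) follows from $\sum{\rm Re}\,k=\omega$ and ${\rm Re}\,k\ge|k|\sin(\pi\nu/2)$.

(b) *The moments contain no thresholds.* Insert the mode expansion of $u$ into (4). The constant term cancels, and the linear term is proportional to $\delta Q=0$. Every other term conserves momentum and has a kernel polynomial in the momenta and in $\epsilon$. All mode momenta are positive, so each such term contains both creation and annihilation operators.

Apply one of these terms to a state

$$\int_{k_i>0}\prod_i dk_i\;\delta\Big(\omega-\sum_i k_i\Big)\,\psi(k_1,\dots,k_m)\prod_ia_{-k_i}|0\rangle$$

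with $\psi$ a polynomial. Each contraction supplies a factor $k_i$. The annihilated momenta are integrated over the simplex on which their sum equals the total created momentum. The integral of a polynomial over this simplex is a polynomial in that total. Polynomial wave functions are therefore preserved, and no integration limit involves $\epsilon$.

Starting from $a_{-\omega}|0\rangle$ and taking the one-boson component at the end, we find that $\langle P_{s_1}\cdots P_{s_j}\rangle_\omega$ is a single polynomial in $(\omega,\epsilon)$, valid for all $\omega>0$. By dimensions it is homogeneous of degree $s_1+\cdots+s_j$. This proves the statement after (9) and gives a finite procedure for each $R_m$.

The moments are real, and they are even in $\epsilon$ because $p_s$ is even. Hence $R_m(-\omega,\epsilon)=(-1)^mR_m(\omega,\epsilon)=R_m(\omega,\epsilon)^*$. This matches $r(-\omega)=r(\omega)^*$, so negative frequencies are covered as well.

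(c) *Continuation in the coupling gives analyticity in the frequency.* The state $a_{-\omega}|0\rangle$ is a superposition of neutral Bethe states of energy $\omega$. Their probabilities are unknown, but they do not depend on $\tau$. Replace $\tau$ in (3) by a complex variable $z$ in the domain

$$D=\{|z|K<1\}\cup\{|\arg z|<\pi\nu/2\}.$$

For $z\in D$ and $k\in\mathcal K$, either $|zk|<1$ or $|\arg zk|<\pi/2$. Thus $\varphi(k)=2\arctan zk$ is analytic, and $\varphi'=2z/(1+z^2k^2)$ is bounded on $\mathcal K$ when $z$ lies in a compact subset of $D$.

By (11), $\Theta(z)=F[\varphi]$ is $O(\omega)$ on such a subset, uniformly over the Bethe states and over $|\epsilon|\le\epsilon_0$. Consequently $G(z)=\langle e^{i\Theta(z)}\rangle_\omega$ is analytic in $D$, and $|G-1|\le{\rm const}\,|\omega|$ on compact subsets. Its Taylor series is (9), which therefore converges for $|z|<1/K$, and $G(\tau)=r(\omega)$.

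Now set $Kz=(1-v)^{-\nu/2}-1$. For $|v|<1$ we have $|\arg(1+Kz)|<\pi\nu/4$. A point outside $D$ has $|Kz|\ge1$ and $|\arg z|\ge\pi\nu/2$, which forces $|\arg(1+Kz)|\ge\pi\nu/4$ or $Kz=-1$. The unit disc is therefore mapped into $D$, and $v=w$ is mapped to $z=\tau$.

The binomial theorem gives $G=1+\sum_{n\geq1} A_nv^n$, with $A_n$ as in (10). Cauchy's inequality on $|v|=b<1$ gives

$$|A_n/\omega|\le C_b\,b^{-n}\qquad(|\omega|\le\Omega,\ |\epsilon|\le\epsilon_0),\tag{17}$$

where $C_b$ is independent of $n$, $\omega$ and $\epsilon$. This proves (10) and its error estimate.

By step (b) and (17), $A_n/\omega$ is a polynomial of degree less than $n$. Bernstein's inequality [12] states that a polynomial of degree at most $n$, bounded by $B$ on $[-\Omega,\Omega]$, is bounded by $B\varrho^n$ inside the ellipse with foci $\pm\Omega$ and semi-axis sum $\varrho\Omega$. The series (10) therefore converges uniformly in this ellipse whenever $\varrho w<b$, and $b$ may be taken arbitrarily close to 1. Applying the inequality in both variables gives convergence in a product of two ellipses whenever $\varrho_1\varrho_2w<1$. Since $\Omega$ and $\epsilon_0$ are arbitrary, $\chi$ is analytic near every real $(\omega,\epsilon)$. This completes the derivation.

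The lowest orders can be written out and tested. The first densities are

$$p_1=u^2,\qquad p_3=u^4+\kappa_1u'^2,\qquad p_5=u^6+\kappa_2u^2u'^2+\kappa_3u''^2 .$$

For $p_3$, with $a=-2i\alpha$, the residue in (5) is $4au^3+12a^2uu'+2a(a^2-\kappa_1)u''$. Modulo the image of $\partial_x+iu$ one has $u^3\equiv2iuu'$ and $u''\equiv-iuu'$, which fixes $\kappa_1$. The same reduction for $p_5$ gives two linear equations. The results are

$$\kappa_1=-4(1-3\alpha+\alpha^2),\qquad\kappa_2=-20(1-4\alpha+\alpha^2),$$

$$\kappa_3=\tfrac23(12-80\alpha+155\alpha^2-80\alpha^3+12\alpha^4).$$

Step (b) then gives $P_1=\omega$ and

$$\langle P_3\rangle_\omega=c_3\big(3\epsilon^2\omega+\tfrac12\kappa_1\omega^3\big),\qquad\langle P_5\rangle_\omega=c_5\big(5\epsilon^4\omega+\tfrac13\kappa_2\epsilon^2\omega^3+\tfrac13\kappa_3\omega^5\big),$$

$$\langle P_3^2\rangle_\omega-\langle P_3\rangle_\omega^2=c_3^2\big(6\alpha\epsilon^2\omega^4+\tfrac15\alpha^2\omega^6\big).$$

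The two terms of the variance come from the splitting of the boson into two and three bosons. These moments determine $R_1,\dots,R_6$. Since $S=(1-{\rm Re}\,r)/4\pi^2\alpha\omega^2$, they give

$$S(\omega)=2\alpha\chi_0^2\sum_{m,n}s_{mn}(\tau\omega)^m(\tau\epsilon)^n\tag{18}$$

through fourth order, with $s_{00}=1$ and the other coefficients listed in Table I. At $\omega=0$ the sum is the square of $1-c_3(\tau\epsilon)^2+c_5(\tau\epsilon)^4-\cdots$. This is the static susceptibility in units of $\chi_0$, as the Shiba relation requires.

For weak dissipation, $\tau\to\pi\alpha/\Delta$, $(\pi\alpha)^2c_3\to\frac32$ and $(\pi\alpha)^4c_5\to\frac{15}8$. Below the resonance at $\Delta_b=\sqrt{\Delta^2+\epsilon^2}$, the golden rule gives

$$\frac{S}{2\alpha\chi_0^2}=\frac{\Delta^6}{\Delta_b^2(\Delta_b^2-\omega^2)^2}.$$

Its expansion agrees with all five coefficients in Table I.

At the Toulouse point $\alpha=\frac12$ we have $c_s=1$, and the resonant level model gives

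$$\frac{S}{2\alpha\chi_0^2}=\int_0^1\frac{dy}{[1+\tau^2(\epsilon+y\omega)^2]\,[1+\tau^2(\epsilon-(1-y)\omega)^2]}.$$

This again agrees with all five coefficients.

Between these limits the zero-bias curvature $s_{20}$ changes sign between $\alpha=0.3$ and $\alpha=\frac13$, where $\kappa_1c_3\approx-1.7$ and $-0.85$ respectively. This is consistent with the crossover found in Ref. [2]. At $\alpha=\frac13$ the formulas give $s_{20}\approx-0.051$ and $s_{22}\approx4.9$. To this order, a bias of only $|\epsilon|\approx0.1/\tau$ turns the central maximum into a minimum and restores the inelastic peaks.

We now return to the singularities predicted in Ref. [7]. At $\omega=\epsilon$ the hole of a particle–hole pair reaches the bottom of the sea, and for $\alpha<\frac12$ the lightest breather can first be created. Each channel has a kink there. Without the impurity the kinks cancel, and the impurity was expected to spoil this cancellation.

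Equations (13) and (14) show directly why it does not. A hole at $\theta=-\infty$ with a particle at the Fermi edge contributes $-f(-\infty)$ to $\Theta$. The breather at threshold contributes $f(-\infty)\int\Phi_1=-f(-\infty)$. The two channels thus carry the same impurity phase, and their leading kinks still cancel. The analyticity of (10) shows that all weaker singularities cancel too, at this threshold and at every other.

In particular, a response measured through a smooth filter of finite bandwidth decays faster than any power of time. It has no tail oscillating as $\cos(\epsilon t)/t^2$, which a kink would produce. Our argument does not address the separate predictions of Ref. [7] for shot noise between edge states, where the impurity does not conserve $Q$.

In summary, Eq. (10) gives the zero-temperature dynamics of the Ohmic two-state system in the scaling limit at every frequency and bias for $0<\alpha<1$, on the standard premises of the Bethe ansatz. Each term follows from finite algebra, and the response has no singularity at any real frequency. The guaranteed rate of convergence is set by $1-w=(1+\tau K)^{-2/\nu}$, so many terms may be needed at weak damping or far above the Kondo scale. Finite temperature, a finite cutoff and $\alpha\ge1$ are not covered.

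**TABLE I.** Coefficients of Eq. (18). The third column is the limit of $(\pi\alpha)^{m+n}s_{mn}$ as $\alpha\to0$.

| $mn$ | $s_{mn}$ | $\alpha\to0$ | $\alpha=\frac12$ |
|---|---|---|---|
| 20 | $-\frac13(1+\kappa_1c_3)$ | $2$ | $-\frac23$ |
| 02 | $-2c_3$ | $-3$ | $-2$ |
| 40 | $\left(\frac{\kappa_1^2}{36}+\frac{\alpha^2}{45}\right)c_3^2+\frac29\kappa_1c_3+\frac2{15}\kappa_3c_5+\frac2{45}$ | $3$ | $\frac{13}{30}$ |
| 22 | $\frac13(\kappa_1+2\alpha)c_3^2+\frac43c_3+\frac2{15}\kappa_2c_5$ | $-8$ | $4$ |
| 04 | $c_3^2+2c_5$ | $6$ | $3$ |

[1] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[2] T. A. Costi and C. Kieffer, Phys. Rev. Lett. **76**, 1683 (1996), cond-mat/9601107.

[3] M. Sassetti and U. Weiss, Phys. Rev. Lett. **65**, 2262 (1990).

[4] K. Völker, Phys. Rev. B **58**, 1862 (1998), cond-mat/9712080.

[5] F. Lesage, H. Saleur and S. Skorik, Nucl. Phys. B **474**, 602 (1996), cond-mat/9603043.

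[6] A. Burshtein and M. Goldstein, arXiv:2308.15542.

[7] F. Lesage and H. Saleur, cond-mat/9611025. Their $g$ and $V$ are our $\alpha$ and $\epsilon/\alpha$.

[8] F. Lesage and H. Saleur, cond-mat/9612050.

[9] F. Lesage and H. Saleur, cond-mat/9812045.

[10] L. Freton and E. Boulat, arXiv:1303.7441.

[11] For an application to impurity models, see C. Bertrand, S. Florens, O. Parcollet and X. Waintal, arXiv:1903.11646.

[12] S. N. Bernstein, Mém. Acad. Roy. Belg. **4**, 1 (1912); J. Siciak, Ann. Polon. Math. **22**, 145 (1969).

[13] P. Fendley, Phys. Rev. Lett. **71**, 2485 (1993).

[14] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996); B. Feigin and E. Frenkel, Lect. Notes Math. **1620**, 349 (1996).

[15] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. **120**, 253 (1979); P. Fendley and K. Intriligator, Nucl. Phys. B **372**, 533 (1992).

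[16] M. G. Krein, Usp. Mat. Nauk **13**, no. 5, 3 (1958).
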